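# Exact spin analyzers from visible momenta in di-leptonic $t\bar t$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin measurements in di-leptonic $t\bar t$ decays usually start from an estimate of the neutrino momenta, such as the one provided by $M_{T2}$. We show that no such event-by-event estimate reproduces the spin-analyzing distributions for all production mechanisms, and that the estimate can be dispensed with. For on-shell tree-level decays, we construct bounded weights of the lepton and $b$ momenta whose averages equal any smooth moment of the top momentum distribution and of the fifteen spin coefficients. The weights are exactly unbiased for every production mechanism, use no missing momentum, and need no $b\ell$ pairing. For the helicity-basis observables we also obtain polynomial weights, which remain exact with a finite $W$ width, a massive $b$ quark and unbiased jet smearing. For unpolarized pairs, one of the simplest has a statistical error within a factor 2.2 of that obtained with the true top momenta.

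## 1 Introduction

The top quark decays before QCD can depolarize it, so its decay products record the spin state in which it was produced. The di-leptonic channel,

$$t\bar t\to(b\,\ell^+\nu)(\bar b\,\ell^-\bar\nu),$$

contains two maximal spin analyzers, and it is the channel in which top-pair entanglement was first observed [1]. However, the lepton directions are needed in the rest frames of their parents. These frames are hidden by the two neutrinos and by the ambiguity in pairing jets with leptons.

Guadagnoli and Park [2] proposed to estimate the frames with $M_{T2}$-assisted on-shell (MAOS) momenta [3]. Their method needs no production model, but it is approximate. For left-handed tops they find a polarization asymmetry of $-0.27$, against a true value of $-0.43$. The error also depends on the production channel. After all their cuts, the spin-correlation asymmetry is reproduced for $pp$ collisions, whereas for the $q\bar q$ subprocess it is $0.009$ instead of $0.080$.

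Other reconstructions use the mass-shell equations [4], constrained $M_2$ variables [5] or normalizing flows [6]. Experiments remove the residual distortion with simulations [1,7]. Recent tomographic methods treat the momentum dependence of the spin state in full, but take the top momenta as given [8,9].

The closest work is that of Ai et al. [10]. They observed that information is lost only along the null space of the map from the spin density matrix to the visible distribution. They computed this null space for $e^+e^-\to\tau^+\tau^-$, and recovered the remaining coefficients by an iteration whose convergence is checked numerically. They name di-leptonic $t\bar t$ as a further application, without determining its null space.

In this paper we invert the map for di-leptonic $t\bar t$, and find that its null space is trivial. The inversion is linear, so each measurement is an average of a fixed weight over events. It allows arbitrary recoil, including further invisible particles.

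Sec. 2 shows why momentum assignments cannot be exact. Sec. 3 gives the inversion for one top. Sec. 4 extends it to the full density matrix, with unknown pairing and acceptance cuts, and derives the polynomial weights. All results are analytic and at parton level.

## 2 Reconstruction of the top rest frame

### 2.1 Spin coefficients and event weights

We set $m_t=1$ and $r=m_W^2/m_t^2$. The tops are on shell and decay at tree level to massless leptons. Except in secs. 4.3 and 4.4, the $W$ is on shell and the $b$ is massless. The $t$ and $\bar t$ momenta are $u_1$ and $u_2$, and

$$\gamma=u_1\cdot u_2=\tfrac12M_{t\bar t}^2-1,\qquad \omega=\sqrt{\gamma^2-1}.$$

Let $\mathbf n_1,\mathbf n_2$ be the lepton directions in the parent rest frames, and $n_i^a=(1,\mathbf n_i)$. At fixed $u_1,u_2$ their density is

$$\frac1{(4\pi)^2}\sum_{a,b=0}^3C_{ab}\,n_1^an_2^b,\qquad C_{00}=1,\quad C_{i0}=B_{1i},\quad C_{0i}=B_{2i}. \tag{1}$$

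The sign of the antitop analyzing power is absorbed in the coefficients. A *production process* is any distribution of $(u_1,u_2)$ with bounded energies, together with any physical $C_{ab}(u_1,u_2)$. We write $\langle\cdot\rangle$ for the average over this distribution and $\mathbb E$ for the average over events.

Helicity components refer to the top direction $\hat{\mathbf k}$ in the $t\bar t$ frame, used as a common axis for both tops. The asymmetries of Ref. [2] are

$$\mathcal A_\ell=\tfrac12\langle B_{1k}\rangle,\qquad A_{\ell\ell}=-\tfrac14\langle C_{kk}\rangle .$$

We denote by $C_\perp$ the trace of $C_{ij}$ over the two axes transverse to $\hat{\mathbf k}$. Then $D=-(C_{kk}+C_\perp)/3$, and $D<-1/3$ signals entanglement [11].

For any weight $w$ of the decay momenta, eq. (1) gives

$$\mathbb E[w]=\Big\langle\sum_{ab}R[w]_{ab}\,C_{ab}\Big\rangle,\qquad R[w]_{ab}(u_1,u_2)=\mathbb E_0[w\,n_1^an_2^b]. \tag{2}$$

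Here $\mathbb E_0$ is the average over unpolarized decays at fixed $u_1,u_2$. The response $R[w]$ depends only on the decay. It is smooth if $w$ is, since it is an integral over a fixed compact decay phase space. Our task is to solve $R[w]=F$ for a given matrix function $F$.

### 2.2 The bias of momentum assignments

Let $c=\mathbf n_1\cdot\hat{\mathbf k}$. Consider any rule that assigns to every event a value $\hat c\in[-1,1]$. The rule may use the visible momenta, the missing transverse momentum, the correct pairing and random numbers.

**Result 1.** *For every such rule there is a production process in which $\hat c$ and $c$ have different distributions.*

To prove this, fix $u_1\ne u_2$, leave the antitop unpolarized, and give the top a polarization $B$ along $\hat{\mathbf k}$. The event density is $1+Bc$ times the unpolarized one. Since $\mathbb E_0[c^2]=1/3$,

$$3\frac{d\,\mathbb E[\hat c]}{dB}=3\,\mathbb E_0[c\hat c]=1-\frac32\,\mathbb E_0[(\hat c-c)^2]+\frac32\Big(\mathbb E_0[\hat c^2]-\frac13\Big). \tag{3}$$

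A rule that keeps the unpolarized distribution flat therefore dilutes the polarization by $3/2$ times its mean squared error. If it reproduced the distribution for all processes, it would give $\hat c=c$ almost surely.

It remains to show that the data do not determine $c$. Given $\ell$ and $b$, the mass shells fix $u\cdot\ell$ and $u\cdot b$. The parent thus lies on a circle, in a plane orthogonal to $\ell$ and $b$ [4,12].

Take all four visible momenta transverse to the beam, and both tops with $u_z\ne0$. Each circle then projects onto a segment in the transverse plane, with each top at an interior point. By transverse boosts and rotations of the second decay, we can make the segments non-parallel and

$$v=\frac{\ell^+\cdot u_2}{\ell^+\cdot u_1}>1 .$$

Reversing $u_{2z}$ gives a second solution with the same data and the same $v$, but a different $\gamma$. The function $c=(v-\gamma)/\omega$ is strictly decreasing in $\gamma$ for $v>1$, so the two solutions have different $c$.

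The missing momentum fixes the sum of one point on each segment. Since the segments are not parallel and the points are interior, both solutions are simple. By the inverse function theorem they persist on an open set of events, and each branch has positive phase-space measure. The rule cannot be correct on both branches, which proves the result.

The weights constructed below escape this argument because they are not averages over candidate solutions, and can have either sign.

## 3 Top polarization

### 3.1 The decay distribution around the $b$ direction

Consider one top, with momentum $u$ and spin vector $s$, equal to $(0,\mathbf B)$ in its rest frame. In the laboratory define

$$V=\frac{2b}{1-r}=V^0(1,\hat{\mathbf b}),\qquad \bar V=\frac{(1,-\hat{\mathbf b})}{V^0},\qquad L(z)=\tfrac12\bar V+z+\tfrac12|z|^2V,$$

where $z$ is a two-dimensional vector transverse to $\hat{\mathbf b}$. These satisfy $L\cdot V=1$ and $L(z)\cdot L(z')=|z-z'|^2/2$. The $W$ mass shell gives $u\cdot V=1$, so

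$$u=L(\zeta)+\tfrac12V,\qquad \ell=\lambda L(z),\qquad \lambda=\frac{m_{b\ell}^2}{1-r}. \tag{4}$$

The vector $z=\boldsymbol\ell_\perp/\lambda$ is measured. The unknown $\zeta$ is the top momentum transverse to the $b$.

Put $\boldsymbol\rho=z-\zeta$. Then $x\equiv2u\cdot\ell=\lambda(1+\rho^2)$, while the massless neutrino requires $x=r+m_{b\ell}^2$. Hence

$$\lambda=\frac r{r+\rho^2},\qquad 1-x=\frac{(1-r)\rho^2}{r+\rho^2},\qquad |dx|=\frac{r(1-r)}{(r+\rho^2)^2}\,d\rho^2. \tag{5}$$

The length $\rho$ is thus measured, and only the azimuth $\phi$ of $\boldsymbol\rho$ is lost. In the top rest frame, $\phi$ is the azimuth of the lepton about the $b$.

The squared matrix element is proportional to $[\ell\cdot(u-s)]\,(b\cdot\nu)$ [13]. The normalized decay distribution is

$$dP=\frac{6(1-x)\,dx}{(1-r)^2(1+2r)}\;2\ell\cdot(u-s)\,\frac{d\phi}{2\pi}\,\frac{d\Omega_b}{4\pi},$$

with $\Omega_b$ the rest-frame direction of the $b$. Using eq. (5), this becomes

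$$dP=h(\rho)\;2L(\zeta+\boldsymbol\rho)\cdot(u-s)\;d^2\rho\,\frac{d\Omega_b}{4\pi},\qquad h(\rho)=\frac{6r^2\rho^2}{\pi(1+2r)(r+\rho^2)^4}. \tag{6}$$

Two features of eq. (6) are essential. First, the spin-dependent factor is a *quadratic polynomial* in $\boldsymbol\rho$. Second, at $\rho=0$, which is the endpoint $m_{b\ell}^2=1-r$, the top momentum is determined:

$$\ell=\tfrac12(u+n),\qquad b=\tfrac12(1-r)(u-n),\qquad 2L(\zeta)\cdot(u-s)=1+\mathbf B\cdot\mathbf n. \tag{7}$$

Here $n=(0,\mathbf n)$ in the rest frame. We call eq. (7) an *endpoint configuration*. It can be labelled by $(u,\mathbf n)$ or, equivalently, by $(b,\zeta)$.

Endpoint events would provide an ideal measurement, but they have probability zero. We now reproduce that measurement exactly with events at $\rho>0$.

### 3.2 Exact weights for one top

Start from the following fundamental solution of $\Delta+q^2$ in the $\boldsymbol\rho$ plane:

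$$
\begin{aligned}
G(\rho,q)&=\frac14Y_0(q\rho)-\frac{\ln(q/2)+\gamma_E}{2\pi}J_0(q\rho)\\
&=\frac1{2\pi}\sum_{j\ge0}\frac{(-q^2\rho^2/4)^j}{(j!)^2}\,(\ln\rho-H_j),
\end{aligned}
\tag{8}
$$

where $H_j$ are the harmonic numbers. The $J_0$ term makes $G$ entire in $q^2$.

Differentiating $(\Delta+q^2)G=\delta^2(\boldsymbol\rho)$ twice in $q^2$ shows that $G_3=\frac12\partial_{q^2}^2G$ obeys

$$(\Delta+q^2)^3G_3=\delta^2(\boldsymbol\rho).$$

Choose any $\epsilon>0$ and a smooth function $\chi(\rho)$ equal to 1 for $\rho\le\epsilon/2$ and to 0 for $\rho\ge\epsilon$. Define

$$K(\rho,q)=\delta^2(\boldsymbol\rho)-(\Delta+q^2)^3[\chi\,G_3]. \tag{9}$$

The delta functions cancel, so $K$ is smooth and supported in $\epsilon/2\le\rho\le\epsilon$. It has three further properties.

1. **It reproduces the endpoint.** For any polynomial $p$,
$$(\Delta+q^2)\,e^{i\mathbf q\cdot\boldsymbol\rho}p=e^{i\mathbf q\cdot\boldsymbol\rho}(\Delta+2i\mathbf q\cdot\nabla)\,p ,$$
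and the last operator lowers the degree. Three applications annihilate a quadratic. Integrating eq. (9) by parts gives
$$\int d^2\rho\;K(\rho,q)\,e^{i\mathbf q\cdot\boldsymbol\rho}\,p(\boldsymbol\rho)=p(0)\qquad(\deg p\le2). \tag{10}$$

2. **It grows slowly.** On the annulus and for large real $q$, $G$ is a sum of $e^{\pm iq\rho}$ times amplitudes of order $q^{-1/2}\ln q$. Each $\partial_{q^2}$ supplies a factor $q^{-1}$. Each $\Delta+q^2$ supplies at most a factor $q$, because the $q^2$ terms cancel. Therefore
$$|K(\rho,q)|\le\text{const}\,(1+q)^{1/2}\ln(2+q). \tag{11}$$
Derivatives of $K$ in $\rho$ are likewise polynomially bounded.

3. **It acts locally.** The function $K$ is entire in $\mathbf q\in\mathbb C^2$. The Bessel asymptotics, with $|{\rm Im}\sqrt{\mathbf q\cdot\mathbf q}|\le|{\rm Im}\,\mathbf q|$, bound it by a polynomial times $e^{\epsilon|{\rm Im}\,\mathbf q|}$. By the Paley–Wiener–Schwartz theorem [14], any such function is the Fourier transform of a distribution supported in the disc of radius $\epsilon$.

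Let $f(u,\mathbf n)$ be smooth and compactly supported. Regard it as a function of $(b,\zeta)$, and let $\tilde f(b,\mathbf q)$ be its Fourier transform in $\zeta$. Define

$$w_f(\ell,b)=\frac1{h(\rho)}\int\frac{d^2q}{(2\pi)^2}\,K(\rho,q)\,\tilde f(b,\mathbf q)\,e^{i\mathbf q\cdot z},\qquad \rho^2=\frac{r(1-\lambda)}\lambda , \tag{12}$$

with $w_f=0$ for $\lambda\ge1$. This weight contains only measured quantities.

Insert eq. (12) in eq. (6). The factor $h$ cancels, and eq. (10) sets $\boldsymbol\rho=0$. By eq. (7),

$$\int w_f\,dP=\int\frac{d\Omega_{\mathbf n}}{4\pi}\,f(u,\mathbf n)\,(1+\mathbf B\cdot\mathbf n) \tag{13}$$

for every $u$ and $\mathbf B$. The right-hand side is the average of $f$ evaluated with the true top momentum and the true rest-frame lepton direction. For example, $f=3g(u)\,\mathbf n\cdot\mathbf e(u)$ measures $\langle g\,\mathbf B\cdot\mathbf e\rangle$ for any smooth window $g$ and axis $\mathbf e$.

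By properties 2 and 3, $w_f$ is smooth and compactly supported. As $\epsilon\to0$, its support approaches the endpoint configurations in the support of $f$. Eq. (11) also shows that the inversion is only mildly unstable: by Plancherel's theorem, it costs half a derivative of $f$ in $L^2$, up to a logarithm.

## 4 Spin correlations in $t\bar t$ production

### 4.1 The density matrix with known pairing

An ordered configuration $X=(\ell^+,b_1;\ell^-,b_2)$ assigns $b_1$ to $\ell^+$ and $b_2$ to $\ell^-$. We call it an endpoint configuration of $(u_1,u_2)$ if both halves have the form (7).

**Local inversion.** *Let $O$ be an open set containing an endpoint configuration of $(u_1^0,u_2^0)$. Then every smooth $F_{ab}$ supported in a small enough neighborhood of $(u_1^0,u_2^0)$ equals $R[w]$ for some smooth $w$ with compact support in $O$.*

For each top, choose a smooth bump $\varphi\ge0$ on a small cap around its lepton direction in the given configuration. The functions $1,n_x,n_y,n_z$ are linearly independent on any cap. The matrix

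$$M^{ab}=\int\frac{d\Omega}{4\pi}\,\varphi\,n^an^b$$

is therefore invertible, and $\varphi_a=\varphi\sum_b(M^{-1})_{ab}n^b$ satisfies $\int\varphi_an^b\,d\Omega/4\pi=\delta_a^b$. Now set

$$f=\sum_{ab}F_{ab}(u_1,u_2)\,\varphi_a^{(1)}(\mathbf n_1)\,\varphi_b^{(2)}(\mathbf n_2), \tag{14}$$

and apply the transform (12) to each top in turn.

The joint decay distribution is a linear combination of products of distributions (6). Eq. (13) thus applies to each top and gives $R[w]=F$. The support of $w$ lies in $O$ once the caps, the neighborhood and $\epsilon$ are small enough.

### 4.2 The combinatorial ambiguity and acceptance cuts

Let $X^\times$ be $X$ with the jets exchanged, and $w^\times(X)=w(X^\times)$. Without $b$-charge information we can only measure symmetric weights such as $w+w^\times$. The term $R[w^\times]$ is the combinatorial bias.

Let the acceptance be an open set of configurations, symmetric under jet exchange. Let $\mathcal U$ be the set of pairs $(u_1,u_2)$ that have an accepted endpoint configuration of one of two kinds:

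- **(i)** $m^2(\ell^+b_2)>1-r$ or $m^2(\ell^-b_1)>1-r$;
- **(ii)** $b_1$ is parallel to $b_2$.

Both conditions define open sets of pairs. In the absence of cuts, every pair satisfies (ii).

**Result 2.** *Let $F_{ab}(u_1,u_2)$ be smooth with compact support in $\mathcal U$. There is a smooth bounded weight $W(\ell^+,\ell^-,b_1,b_2)$, symmetric in the jets and vanishing outside the acceptance, such that*

$$\mathbb E[W]=\Big\langle\sum_{ab}F_{ab}\,C_{ab}\Big\rangle \tag{15}$$

*for every production process. Without cuts this holds for every smooth $F$.*

The last sentence follows from the first, because top energies are bounded. By a partition of unity, it suffices to treat $F$ supported near one point of $\mathcal U$. There are three cases.

*Pairs satisfying (i).* Choose $O$ inside the acceptance, such that the inequality in (i) holds throughout $O$, and take $w$ from sec. 4.1. A correctly paired lepton and jet always have $m^2\le1-r$. Hence $w^\times$ vanishes on every physical, correctly ordered event, and $W=w+w^\times$ has response $F$.

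*Pairs satisfying (ii), with $u_1\ne u_2$.* If both jets point along a null vector $N$, then $b_i=(1-r)N/(2u_i\cdot N)$, and

$$m^2(\ell^+b_2)=(1-r)\frac{u_1\cdot N}{u_2\cdot N},\qquad m^2(\ell^-b_1)=(1-r)\frac{u_2\cdot N}{u_1\cdot N}. \tag{16}$$

An open set of directions $N$ is accepted, and $u_1-u_2$ cannot be orthogonal to all of them. For some accepted $N$, one of these masses exceeds $1-r$. Thus (i) holds.

*Pairs satisfying (ii), with $u_1=u_2=u$.* At threshold the wrong pairing is never above the endpoint, and we subtract it instead. By the previous case, all pairs $u_1'\ne u_2'$ near $(u,u)$ satisfy (i).

Perturb the given configuration into an accepted endpoint configuration $X$ of $(u,u)$, with $\mathbf n_1$ close to but different from $\mathbf n_2$. Then

$$m^2(\ell^+b_2)=m^2(\ell^-b_1)=\tfrac12(1-r)(1+\mathbf n_1\cdot\mathbf n_2)<1-r .$$

The parents $(u_1',u_2')$ that can decay to $X^\times$ form a product of two circles. By eq. (5), these circles shrink to $u$ as $X$ approaches the given configuration.

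No such parents have $u_1'=u_2'=u'$. They would obey $u'\cdot b_1=(1-r)/2$ and $2u'\cdot\ell^+=r+m^2(\ell^+b_2)<1$. Since $u=\ell^++b_1/(1-r)$, this gives

$$u'\cdot u=u'\cdot\ell^++\tfrac12<1,$$

which is impossible for unit future-directed vectors.

The circles depend continuously on the configuration. For a small enough accepted neighborhood $O$ of $X$, all parents of $O^\times$ therefore lie in a compact set on which (i) holds.

Take $w$ supported in $O$ with $R[w]=F$. The bias $R[w^\times]$ is smooth and supported in that compact set. The first case supplies a symmetric accepted weight $W'$ with $R[W']=R[w^\times]$, and

$$W=w+w^\times-W'$$

has response $F$. This completes the proof.

Several consequences are worth recording.

1. **The null space is trivial.** Two processes with the same visible distribution agree on all the moments (15). They have the same momentum distribution and the same fifteen spin coefficients on $\mathcal U$.

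2. **The convergence is uniform.** By Hoeffding's inequality, the mean of $W$ over $\mathcal N$ independent produced events differs from eq. (15) by at most $\sup|W|\sqrt{2\ln(2/\delta)/\mathcal N}$, with probability at least $1-\delta$. This bound is independent of the process. Normalized coefficients in a window are ratios of two such means.

3. **The asymmetries of Ref. [2] are covered.** Without cuts, $\mathcal A_\ell$ and $A_{\ell\ell}$ are obtained in any smooth $M_{t\bar t}$ window that avoids exact threshold, where $\hat{\mathbf k}$ is undefined. The inclusive values are limits of such windows. For $D$, the window may include threshold.

4. **Cuts can be respected exactly.** Take the cuts of Ref. [2], $p_T>20$ GeV and $|\eta|<2.5$, on the visible particles. Consider tops with opposite transverse momenta, common rapidity $|y|<2.5$ and transverse mass $m_T<3.3\,m_t$. In the $y=0$ frame, point both jets perpendicular to the beam and to the top momenta. They have $p_T\simeq67.5\ {\rm GeV}\times m_t/m_T$, the leptons have $p_T\ge m_t/2$, and all four have $\eta=y$ in the laboratory. Thus $\mathcal U$ contains a neighborhood of all these pairs. A jet-separation cut removes option (ii), and leaves the pairs satisfying (i).

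5. **Existing estimators can be corrected.** Let $W_0$ be any smooth symmetric weight of the visible momenta, for instance a trained network. Without cuts, adding the weight of Result 2 for $F-R[W_0]$ removes its bias for all processes at once.

### 4.3 Helicity-basis coefficients from invariant masses

The weights above rely on a sharp $m_{b\ell}$ endpoint. For the Lorentz-invariant coefficients there is a second construction that does not.

We now allow any $W$ line shape and any $b$ mass, and impose no cuts. Each jet four-momentum may also carry an error. We require only that, given the true event, the two errors are independent and have zero mean.

**Result 3.** *For every polynomial $g(\gamma)$, each of*

$$\langle g\rangle,\quad\langle g\,\omega B_{1k}\rangle,\quad\langle g\,\omega B_{2k}\rangle,\quad\langle g\,\omega^2C_{kk}\rangle,\quad\langle g\,(\gamma C_{kk}+C_\perp)\rangle \tag{17}$$

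*is the expectation of a polynomial in the scalar products of the measured momenta. The polynomial is symmetric in the jets and independent of the production process.*

We first describe one decay. Write $\ell=EN$, with $u\cdot N=1$. The matrix element of sec. 3.1 retains its form, multiplied by the squared $W$ propagator. Hence $N$ has angular density $1-s\cdot N$ and is independent of $E$. Given $\ell$, the $b$ distribution is spin independent and symmetric about the lepton axis, so its mean is

$$\alpha(E)\,u+\beta(E)\,N .$$

Contracting with $\ell$ shows that $\alpha>0$. Define the decay constants

$$\mu_j=\overline{E^j}>0,\qquad\alpha_j=\overline{\alpha E^j}>0,\qquad\beta_j=\overline{\beta E^j},$$

where the bar is the average over $E$.

For the pair, introduce the measured quantities

$$d=\ell^+\!\cdot\ell^-,\qquad P=b_1+b_2,\qquad T=(\ell^+\!\cdot b_1)(\ell^-\!\cdot b_2)+(\ell^+\!\cdot b_2)(\ell^-\!\cdot b_1),$$

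and the unmeasured ones $y=N_1\cdot N_2$, $v_1=N_1\cdot u_2$, $v_2=N_2\cdot u_1$. Averaging over the jets and the lepton energies gives

$$
\begin{aligned}
d^j&\to\mu_j^2\,y^j,\\
d^{j-1}\,\ell^+\!\cdot P&\to\mu_j\alpha_{j-1}\,y^{j-1}v_1+\mu_j\beta_{j-1}\,y^j+\alpha_j\mu_{j-1}\,y^{j-1},\\
d^{j-1}\,b_1\!\cdot b_2&\to y^{j-1}\big[\alpha_{j-1}^2\gamma+\alpha_{j-1}\beta_{j-1}(v_1+v_2)+\beta_{j-1}^2y\big],\\
d^{j-2}\,T&\to y^{j-2}\big[\alpha_{j-1}^2(1+v_1v_2)+\alpha_{j-1}\beta_{j-1}\,y(v_1+v_2)+\beta_{j-1}^2y^2\big].
\end{aligned}
\tag{18}
$$

The second line has a counterpart with $\ell^-$ and $v_2$. Each left-hand side is symmetric in the jets and at most linear in each. It is therefore unaffected, on average, by the pairing and by the jet errors.

The system (18) is triangular with a non-zero diagonal. It provides unbiased weights for

$$y^j,\qquad y^{j-1}v_1,\qquad y^{j-1}v_2,\qquad y^{j-1}\gamma,\qquad y^{j-2}v_1v_2. \tag{19}$$

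It remains to average these over directions. We may take a product spin state and extend by linearity. Define

$$
\begin{aligned}
\xi_1&=s_1\cdot u_2=\omega B_{1k},&\qquad \xi_2&=s_2\cdot u_1=-\omega B_{2k},\\
S&=s_1\cdot s_2=-\gamma C_{kk}-C_\perp,&\qquad \xi_1\xi_2&=-\omega^2C_{kk}.
\end{aligned}
\tag{20}
$$

The angular average for one top is

$$\mathbb E[N^{\mu_1}\cdots N^{\mu_j}]=\frac{2^j}{j+1}\Big(1+\frac{s\cdot\partial_u}{j+2}\Big)u^{\mu_1}\cdots u^{\mu_j}-\text{traces}. \tag{21}$$

Both sides are symmetric and traceless, so it suffices to contract them with a null vector. The equality then follows from

$$\frac12\int_{-1}^1(1-c)^j\,dc=\frac{2^j}{j+1},\qquad \frac12\int_{-1}^1c\,(1-c)^j\,dc=-\frac j{j+2}\,\frac{2^j}{j+1}.$$

Call $\gamma^j$, $\gamma^{j-1}\xi_1$, $\gamma^{j-1}\xi_2$, $\gamma^{j-1}S$ and $\gamma^{j-2}\xi_1\xi_2$ the monomials of level $j$. The level counts the scalar products between a vector of one top and a vector of the other. The trace terms in eq. (21) therefore produce only lower levels. Set

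$$p=\frac j{j+2},\qquad p'=\frac{j-1}{j+1},$$

$$\Sigma=\frac{\gamma^{j-1}S+(j-1)\gamma^{j-2}\xi_1\xi_2}j,\qquad Q=\gamma^{j-1}S-\gamma^{j-2}\xi_1\xi_2 .$$

Up to positive overall factors and lower levels, eq. (21) gives

$$
\begin{aligned}
y^j&\to\gamma^j+\gamma^{j-1}(p\,\xi_1+p\,\xi_2)+p^2\Sigma,\\
y^{j-1}v_1&\to\gamma^j+\gamma^{j-1}(p\,\xi_1+p'\xi_2)+pp'\Sigma,\\
y^{j-1}v_2&\to\gamma^j+\gamma^{j-1}(p'\xi_1+p\,\xi_2)+pp'\Sigma,\\
y^{j-1}\gamma&\to\gamma^j+\gamma^{j-1}(p'\xi_1+p'\xi_2)+p'^2\Sigma+\frac{(j-1)\,Q}{j(j+1)^2},\\
y^{j-2}v_1v_2&\to\gamma^j+\gamma^{j-1}(p'\xi_1+p'\xi_2)+p'^2\Sigma-\frac{Q}{j(j+1)^2}.
\end{aligned}
\tag{22}
$$

The difference of the last two lines determines $Q$. With $Q$ removed, the matrix of the first four lines is the tensor square of $\left(\begin{smallmatrix}1&p\\1&p'\end{smallmatrix}\right)$, which is invertible because $p\ne p'$. For $j=1$, the last line and $Q$ are absent.

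Induction on $j$ gives a weight for every monomial, and eq. (20) proves Result 3.

Since $\gamma$ is bounded, polynomials are uniformly dense in the continuous functions on its range. The moments (17) thus determine the $M_{t\bar t}$ spectrum and, above threshold, $B_{1k}$, $B_{2k}$, $C_{kk}$ and $D$ as functions of $M_{t\bar t}$.

### 4.4 The simplest weights and their statistical cost

From sec. 4.3, the mean momenta in one decay are

$$\mathbb E[\ell]=\mu_1\Big(u+\frac s3\Big),\qquad \mathbb E[b]=\alpha_0u+\beta_0\Big(u+\frac s3\Big).$$

With $\kappa=(\alpha_0+\beta_0)/\mu_1$ and $\kappa'=\beta_0/\mu_1$, it follows that

$$\mathbb E[\kappa\ell-b]=\tfrac13\alpha_0s,\qquad \mathbb E[\kappa'\ell-b]=-\alpha_0u,\qquad \mathbb E[\ell\wedge b]=\tfrac13\alpha_1\,s\wedge u .$$

Products of these expressions for the two tops can be freed of the pairing, because the correctly paired $\ell\cdot b$ has the known mean $\alpha_1$. Define

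$$
\begin{aligned}
\Phi(\kappa_1,\kappa_2)&=\frac{\kappa_1\kappa_2\,d-\kappa_1(\ell^+\!\cdot P-\alpha_1)-\kappa_2(\ell^-\!\cdot P-\alpha_1)+b_1\!\cdot b_2}{\alpha_0^2},\\
Y&=\frac3{\alpha_1^2}\big[d\,(b_1\!\cdot b_2)-T+\alpha_1^2\big].
\end{aligned}
\tag{23}
$$

Using eq. (20), we obtain

$$
\begin{aligned}
\mathbb E[\Phi(\kappa',\kappa')]&=\langle\gamma\rangle,&\qquad \mathbb E[-3\Phi(\kappa,\kappa')]&=\langle\omega B_{1k}\rangle,\\
\mathbb E[Y]&=-\tfrac13\langle C_{kk}+\gamma C_\perp\rangle,&\qquad \mathbb E[3\Phi(\kappa,\kappa)+Y]&=\tfrac12\langle M_{t\bar t}^2\,D\rangle .
\end{aligned}
\tag{24}
$$

For an on-shell $W$ and a massless $b$, the constants are

$$\mu_1=\frac{1+2r+3r^2}{4(1+2r)},\quad\alpha_0=\frac{1-r}{1+2r},\quad\alpha_1=\frac{1-r^2}{4(1+2r)},\quad\alpha_0+\beta_0=\frac{1-r}2 .$$

We now compute the variance of $Y$ in this limit, for unpolarized pairs and unsmeared jets. The variable $\lambda$ of eq. (4) has density $6(1-\lambda)[r+(1-r)\lambda]/(1+2r)$ on $[0,1]$, so

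$$\lambda_1\equiv\overline\lambda=\frac{1+r}{2(1+2r)},\qquad\lambda_2\equiv\overline{\lambda^2}=\frac{3+2r}{10(1+2r)} .$$

Let $\mathbf E$ and $\mathbf H$ be the electric and magnetic parts of the tensor $\ell\wedge V$. In the top rest frame they are orthogonal, with $\mathbf E^2=x\lambda$ and $\mathbf H^2=r\lambda(1-\lambda)$. The means of these squares are

$$e=r\lambda_1+(1-r)\lambda_2,\qquad e'=r(\lambda_1-\lambda_2).$$

In any common frame, labelling the two decays by $\pm$,

$$Y=\frac3{\lambda_1^2}\Big[(\mathbf H_+\!\cdot\mathbf H_--\mathbf E_+\!\cdot\mathbf E_-)-(\lambda_+\lambda_--\lambda_1^2)\Big].$$

The two terms are uncorrelated, since the first averages to zero over orientations. Boosting the second decay to the rest frame of the first gives

$$\mathbb E_0[\mathbf E_-^2]=\frac{e(1+2\gamma^2)+2e'\omega^2}3,$$

and the same expression with $e\leftrightarrow e'$ for $\mathbf H_-^2$. The first decay is isotropic in this frame, so

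$$
\begin{aligned}
{\rm Var}\,Y&=\frac{(e^2+e'^2)(1+2\gamma^2)+4ee'\omega^2+9(\lambda_2^2-\lambda_1^4)}{\lambda_1^4}\\
&\simeq8.0+6.3\,\gamma^2\qquad(r=0.217).
\end{aligned}
\tag{25}
$$

With the true top momenta, the usual estimator of the same quantity is $-3(n_{1k}n_{2k}+\gamma\,\mathbf n_{1\perp}\!\cdot\mathbf n_{2\perp})$. Its variance is $1+2\gamma^2$. The ratio of statistical errors is therefore 2.2 at threshold, where $\mathbb E[Y]=D$, and falls to 1.8 for boosted pairs.

### 4.5 Remarks on the comparison with existing methods

- **Momentum assignments [2–6].** By Result 1, their raw spin distributions are distorted for some production process. This does not invalidate unfolding with a simulation. Eqs. (15) and (24), however, need no production input at any stage.

- **Tomography with missing neutrinos [10].** The null-space formulation is due to Ref. [10]. Result 2 settles it for di-leptonic $t\bar t$, with six unknown production variables and unknown pairing, and replaces iteration by a linear inverse. Since missing momentum is unused, it also covers $t\bar t$ plus dark matter, where the extra particles obstruct reconstruction [15].

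- **Ideas taken from earlier work.** Weights independent of the parent boost were introduced for mass measurements in Ref. [16]. Lepton four-momentum moments were used for top polarization in Ref. [17]. Dual functions such as $\varphi_a$ are standard in collider tomography [8,18], and so is the $m_{b\ell}$ endpoint veto in pairing methods [19]. Local inversion of averages over discs and circles is known in integral geometry [20]. To our knowledge, the spin-dependent inversion (12), the exact removal of the pairing bias and Result 3 are new.

- **Limitations.** Result 2 allows cuts but assumes a sharp endpoint and exact momenta. Result 3 allows the $W$ width and jet smearing but assumes full acceptance. Neither includes the top width, radiation in the decay, or backgrounds. The variance has been evaluated only for $Y$. It can be much larger for narrow windows, small $\epsilon$ or high polynomial degree. We therefore make no claim about the total uncertainty of a detector-level analysis.

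## 5 Conclusions

Event-by-event estimates of the top rest frames, including the $M_{T2}$-based one, cannot reproduce the spin-analyzing distributions for all production mechanisms. The spin state can nevertheless be measured without bias from the two leptons and two unassigned $b$ jets.

For on-shell tree-level decays, every smooth moment of the momentum-dependent density matrix is the mean of a bounded weight. The construction transfers the ideal measurement at the $m_{b\ell}$ endpoint to ordinary events, and removes wrong pairings exactly, including at threshold.

For helicity polarization, helicity correlation and $D$, polynomial weights achieve the same with a finite $W$ width and unbiased jet smearing. Combining this robustness with acceptance cuts, and minimizing the variance among the exact weights, are the steps that remain before an application to data.
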